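\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{JS}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BT}{\mathcal{BT}}
\newcommand{\BF}{\mathcal{BF}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Jackson--Sokal bound\\ on non-separable subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackson and Sokal bounded the total weight of the non-separable subgraphs
through a fixed edge in terms of the maxmaxflow $\Lambda$, with exponential
growth rate $2\Lambda/\ln 2$. We give a one-page proof from first principles,
which yields the better rate $e\Lambda$. It rests on one observation: such a
subgraph, if it has $n$ vertices, can be identified by inspecting at most
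$n-1$ minimum cuts. A separate refinement gives the optimal rate
$\Lambda/\ln 2$, as Jackson and Sokal conjectured.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite loopless multigraph with edge weights $w_f\ge0$.
A set $F\subseteq E$ has \emph{weight} $w(F)=\prod_{f\in F}w_f$ and
\emph{capacity} $c(F)=\sum_{f\in F}w_f$. For a subgraph $H$ put
$w(H)=w(E(H))$. The \emph{cut} $\delta(S)$ is the set of edges with exactly one
end in $S\subseteq V$. The \emph{maxmaxflow} $\Lambda=\Lambda(G)$ is the least
number such that any two distinct vertices are separated by a cut of capacity
at most $\Lambda$. If $\Lambda=0$ then all edge weights vanish, and we exclude
this trivial case whenever we divide by a maxmaxflow.

A graph is \emph{non-separable} if it is connected and has no cut vertex. For
$a\in E$, let $b_m(a)$ be the total weight of the non-separable $m$-edge
subgraphs of $G$ containing $a$. Clearly $b_1(a)=w_a$. The main result of
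Jackson and Sokal is the following. (We use the numbering of the journal
version of \cite{JS}.)

\begin{JS}[{\cite[Corollary 8.5]{JS}}]
With $\gamma=2/\ln2=2.885\ldots$, every edge $a$ satisfies
\begin{equation}\label{main}
  \sum_{m\ge2}\frac{b_m(a)}{\bigl(\gamma\,\Lambda(G-a)\bigr)^{m-1}}\;\le\;w_a .
\end{equation}
\end{JS}

It was motivated by the conjecture that chromatic roots are bounded in terms of
maxmaxflow \cite[Section 7]{Sokal}, which Royle and Sokal \cite{RS} proved for
series-parallel graphs.

\paragraph{Previous proofs.}
The proof in \cite{JS} passes to a larger class of ``block forests'' with two
sets of terminals. It uses a Gomory--Hu tree \cite{GH} to cut off one terminal,
analyses the blocks of the resulting pieces, and runs an induction with two
cases \cite[Propositions 3.12 and 8.7]{JS}. The same paper has a simpler
induction based on convolution identities
\cite[Proposition 8.11 and Corollary 8.12]{JS}, but this gives only the growth
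rate $2e\Lambda$ and does not imply Theorem~A. I know of no other proof and no
later improvement.

\paragraph{What is new.}
Section~\ref{short} is a complete proof of \eqref{main} with
$\gamma=e=2.718\ldots$, and hence of Theorem~A. It quotes no results. It needs
no Gomory--Hu trees, submodularity, block decompositions or
generating-function identities.

The remaining sections are supplements. Section~\ref{forests} shows that the
more general block-forest bounds of \cite{JS} follow by substituting a value
for a parameter. Section~\ref{sharp} adds a matching argument to prove
\eqref{main} with the optimal constant $\gamma=1/\ln2$, together with
Conjectures 6.6, 6.7, 8.8 and 8.10 of \cite{JS}.

\paragraph{Borrowed ideas.}
Classifying subgraphs by their intersection with a small cut is the basic idea
of \cite{JS}. Bounding a count by exhibiting disjoint percolation events is the
classical method for lattice animals; see Kesten \cite[Chapter 5]{Kesten}.
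The new ingredient in Section~\ref{short} is the search procedure that links
the two.

\section{The short proof}\label{short}

Fix a nonempty set $X\subseteq V$. For $K\subseteq E$, let $X_K$ consist of $X$
and all ends of edges in $K$. Deleting edges never deletes vertices.

Call a subgraph $H$ of $G$ \emph{$X$-anchored} if $X\subseteq V(H)$ and, for
every $v\in V(H)$, each component of $H-v$ meets $X$. Taking $v\in X$ shows
that each component of $H$ also meets $X$. In particular, $H$ is determined by
its edge set.

\begin{lemma}\label{path}
If $H$ is $X$-anchored and $K\subsetneq E(H)$, then two distinct vertices of
$X_K$ lie in the same component of $H-K$.
\end{lemma}

\begin{proof}
If $V(H)=X_K$, take the ends of any edge of $H-K$. Otherwise let
$u\in V(H)\setminus X_K$. Follow a path in $H$ from $u$ to $X$, stopping at its
first vertex $v$ in $X_K$. Do the same in $H-v$, stopping at $v'\ne v$. Neither
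stopped path uses an edge of $K$, since such edges have both ends in $X_K$. So
$v$ and $v'$ are both joined to $u$ in $H-K$.
\end{proof}

\begin{theorem}\label{simple}
For every $t>0$,
\[
  \sum_{H\ X\text{-anchored}} t^{|E(H)|}\,w(H)\,e^{-t\Lambda(|V(H)|-1)}\;\le\;1 .
\]
\end{theorem}

\begin{proof}
Order the pairs of distinct vertices of $G$, and for each pair fix a cut of
capacity at most $\Lambda$ separating it. Given $\omega\subseteq E$, run the
following search, in which $Q$ is the set of edges inspected so far.
\begin{quote}
Start with $Q=\varnothing$. While two distinct vertices of $X_{\omega\cap Q}$
lie in the same component of $G-Q$, take the first such pair and add its cut to
$Q$. When there is no such pair, output $\omega\cap Q$.
\end{quote}
Each round enlarges $Q$, so the search stops.

First run it on $\omega=E(H)$, where $H$ is $X$-anchored, and let $Q_H$ be the
final value of $Q$. Lemma~\ref{path}, with $K=E(H)\cap Q$, shows that the search
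cannot stop until $E(H)\subseteq Q$, because $H-K$ is a subgraph of $G-Q$. So
the output is $E(H)$. The components of $G-Q$ induce a partition of $V(H)$, and
each round strictly refines it, since the chosen pair lies in $V(H)$. Hence
there are at most $|V(H)|-1$ rounds, and
\[
  c(Q_H)\le\Lambda\,(|V(H)|-1).
\]

Now let $\omega$ contain each edge $f$ independently with probability
$tw_f/(1+tw_f)$. Each decision of the search depends only on the edges already
inspected. So if $\omega\cap Q_H=E(H)$, the search runs exactly as it did on
$E(H)$. Therefore
\[
  \Pr\bigl(\text{the output is }E(H)\bigr)
  \;\ge\;\frac{t^{|E(H)|}\,w(H)}{\prod_{f\in Q_H}(1+tw_f)}
  \;\ge\;t^{|E(H)|}\,w(H)\,e^{-t\Lambda(|V(H)|-1)} .
\]
These events are disjoint for distinct $H$, so their probabilities sum to at
most $1$.
\end{proof}

\begin{proof}[Proof of Theorem A, with $\gamma=e$]
A connected graph $H$ has $|V(H)|-1\le|E(H)|$. So Theorem~\ref{simple} with
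$t=1/\Lambda$ gives
\begin{equation}\label{conn}
  \sum_{H\text{ connected, }X\text{-anchored}}
  \frac{w(H)}{(e\Lambda)^{|E(H)|}}\;\le\;1 .
\end{equation}
Let $X$ be the set of ends of $a$, and let $B$ be a non-separable subgraph
containing $a$ and at least one other edge. Then $B-a$ is connected, as
otherwise an end of $a$ would be a cut vertex of $B$. For each $v\in V(B)$ the
graph $B-v$ is connected, so each component of $(B-a)-v$ contains an end of
$a$. Thus $B-a$ is a connected $X$-anchored subgraph of $G-a$. The map
$B\mapsto B-a$ is injective and $w(B)=w_a\,w(B-a)$, so \eqref{conn} applied to
$G-a$ gives \eqref{main}.
\end{proof}

\section{Block trees and block forests}\label{forests}

We recall the other classes counted in \cite{JS}. An \emph{end block} of $H$ is
a block containing exactly one cut vertex of $H$. Let $\mathcal B(X)$ be the
set of subgraphs $H$ with $X\subseteq V(H)$ such that
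\begin{itemize}
\item each end block contains a vertex of $X$ that is not a cut vertex of $H$;
\item each non-separable component is a single vertex of $X$ or contains at
least two vertices of $X$.
\end{itemize}
The connected members of $\mathcal B(X)$ form the class $\BT(X)$ of \emph{block
trees}. For $X,Y\subseteq V$ with $Y\neq\varnothing$ (here $X$ may be empty),
the class $\BF^*(X,Y)$ consists of the members of $\mathcal B(X\cup Y)$ in
which every component meets $Y$. Its subclass $\BF(X,Y)$ consists of those in
which every component meets $Y$ exactly once. Finally, $\mathcal T(X)$ and
$\mathcal F(X,Y)$ are the sets of acyclic members of $\BT(X)$ and $\BF(X,Y)$.

Every $H\in\mathcal B(X)$ is $X$-anchored. Indeed, a component $D$ with a cut
vertex has at least two end blocks, so every component $D$ is a single vertex
of $X$ or meets $X$ at least twice. If $v$ is not a cut vertex of $D$, then
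$D-v$ is therefore empty, or connected and meets $X$. If $v$ is a cut vertex of
$D$, then each component of $D-v$ contains all the non-cut vertices of some end
block, and so meets $X$.

\begin{corollary}
For all $X,Y\subseteq V$ with $Y\ne\varnothing$, and all $\alpha>1$,
\[
  \sum_{H\in\BF^*(X,Y)}
  \Bigl(\frac{\ln\alpha}{\alpha\Lambda}\Bigr)^{|E(H)|}w(H)\;\le\;\alpha^{|Y|-1}.
\]
\end{corollary}

\begin{proof}
Each such $H$ is $(X\cup Y)$-anchored and has at most $|Y|$ components, so
$|V(H)|\le|E(H)|+|Y|$. Take $t=(\ln\alpha)/\Lambda$ in Theorem~\ref{simple}.
\end{proof}

For $\alpha\le2$ this is \cite[Proposition 8.7]{JS}, which contains
\cite[Proposition 8.2 and Corollary 8.4]{JS}.

\section{The optimal constant}\label{sharp}

The search of Section~\ref{short} may inspect cuts that reveal no new edge. For
connected $H$ we can arrange that every cut used supplies an edge. This
replaces $e^{t\Lambda}$ by $e^{t\Lambda}-1$.

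\begin{theorem}\label{opt}
For every nonempty $X\subseteq V$ and every $t>0$,
\[
  \sum_{H\text{ connected, }X\text{-anchored}}
  \frac{t^{|E(H)|}\,w(H)}{(e^{t\Lambda}-1)^{|V(H)|-1}}\;\le\;1 .
\]
\end{theorem}

We use two textbook facts. First, the function $d(S)=c(\delta(S))$ satisfies
$d(S\cap T)+d(S\cup T)\le d(S)+d(T)$, as one checks edge by edge. Second, a
matching that is not of maximum size has an augmenting path \cite{Berge}. Hence
some matching with one more edge covers all the vertices that it covers.

Fix $x_0\in X$. List the sets $S\subseteq V\setminus\{x_0\}$ with
$d(S)\le\Lambda$ as $S_1,\dots,S_N$, and put $C_i=\delta(S_i)$. All matchings
below are in the bipartite graph that joins an index $i$ to an edge $f$ when
$f\in C_i$.

The next lemma is a form of the fact that the cuts $C_i$ span the cut space
\cite[Corollary 3.9]{JS}. We prove it directly, by the uncrossing argument of
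Gomory and Hu \cite{GH}.

\begin{lemma}\label{rows}
There are sets $R(W)\subseteq\{1,\dots,N\}$, for $x_0\in W\subseteq V$, such
that
\begin{enumerate}
\item[(a)] $|R(W)|=|W|-1$;
\item[(b)] $R(W)\subseteq R(W')$ whenever $W\subseteq W'$;
\item[(c)] the edge set of any forest in $G[W]$ can be matched into $R(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that each nonempty $Z\subseteq V\setminus\{x_0\}$ meets some $S_i$ in
exactly one vertex. Consider triples $(S,p,q)$ such that $x_0,q\notin S$,
$p\in S\cap Z$, and $\delta(S)$ is a minimum $p$--$q$ cut. They exist (take
$q=x_0$), and each has $d(S)\le\Lambda$. Choose one with $|S\cap Z|$ least.
Suppose that $u,v\in S\cap Z$ are distinct, and let $\delta(T)$ be a minimum
$u$--$v$ cut. By complementing $T$ and exchanging $u,v$ if necessary, assume
$q\notin T$ and $u\in T$. Then $S\cup T$ separates $p$ from $q$, so
$d(S\cup T)\ge d(S)$, and hence $d(S\cap T)\le d(T)$. The triple
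$(S\cap T,u,v)$ contradicts our choice. This proves the claim.

Thus no nonzero vector of $\mathbb F_2^{V\setminus\{x_0\}}$ is orthogonal to all
the indicator vectors $\one_{S_i}$, so these span the space. Let $R(W)$ be the
set of $i$ for which $\one_{S_i\cap W}$ is not in the span of
$\{\one_{S_j\cap W}:j<i\}$. The vectors $\one_{S_i\cap W}$ with $i\in R(W)$ form
a basis of $\mathbb F_2^{W\setminus\{x_0\}}$, which gives (a). A linear relation
on $W'$ restricts to one on $W$, which gives (b).

For (c), give each edge $uv$ of the forest the vector
$\one_{\{u,v\}\setminus\{x_0\}}$. These vectors are independent, because a
forest with an edge has a leaf other than $x_0$. So the matrix of their inner
products with our basis has full column rank. Its entry in row $i\in R(W)$ and
column $f$ is $1$ exactly when $f\in C_i$. A nonzero term in the expansion of a
nonzero maximal minor gives the matching.
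\end{proof}

\begin{lemma}\label{label}
Let $H$ be connected and $X$-anchored. Its edges can be labelled one at a time
so that
\begin{enumerate}
\item[(i)] each edge $f$ receives a label $i\in R(X_K)$ with $f\in C_i$, where
$K$ is the set of edges labelled before $f$;
\item[(ii)] the set of labels used is $R(V(H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=V(H)$. At any stage let $K$ be the set of labelled edges and $P$ the set
of unused labels in $R(W)$. We maintain the property that $P$ can be matched
into $E(H)\setminus K$. It holds initially, by (a) and by (c) applied to a
spanning tree of $H$. Once $K=E(H)$ it forces $P=\varnothing$, which gives (ii).

Suppose $K\neq E(H)$. It suffices to find $i\in R(X_K)$ such that $P\cup\{i\}$
can be matched into $E(H)\setminus K$, for we can then give the label $i$ to
the partner of $i$. If $P$ meets $R(X_K)$, any $i$ in the intersection will do.

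Otherwise $P=R(W)\setminus R(X_K)$, since by (b) all used labels lie in
$R(X_K)$. So $|P|=|W|-|X_K|$. Every component of $H-K$ meets $X_K$, as $H$ is
connected, and by Lemma~\ref{path} some component meets it twice. Thus $H-K$
has fewer than $|X_K|$ components, and contains a forest with more than $|P|$
edges. By (c), our matching of $P$ is not a maximum matching between $R(W)$ and
$E(H)\setminus K$. Augmenting it gives a matching that covers $P$ and one
further index $i\in R(W)\setminus P=R(X_K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
Put $\beta=e^{t\Lambda}-1$. For each $i$,
\[
  \sum_{\varnothing\ne F\subseteq C_i}t^{|F|}w(F)
  =\prod_{f\in C_i}(1+tw_f)-1\le\beta .
\]
So we may choose independent random sets $F_i\subseteq C_i$ with
$\Pr(F_i=F)=t^{|F|}w(F)/\beta$ for each nonempty $F\subseteq C_i$, the remaining
probability going to $\varnothing$. Start with $K=\varnothing$, and repeatedly
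add to $K$ all edges of $\bigcup_{i\in R(X_K)}F_i$ until nothing changes.

For each connected $X$-anchored $H$, fix a labelling from Lemma~\ref{label}.
Let $A_H$ be the event that, for every $i\in R(V(H))$, the set $F_i$ is the set
of edges of $H$ with label $i$. These sets are nonempty and partition $E(H)$,
so
\[
  \Pr(A_H)=t^{|E(H)|}\,w(H)\,\beta^{-(|V(H)|-1)} .
\]
On $A_H$, the set $K$ stays inside $E(H)$ by (b). By (i) and induction along
the labelling order, every edge of $H$ eventually enters $K$. So $K$ ends as
$E(H)$, and the events $A_H$ are pairwise disjoint.
\end{proof}

\begin{corollary}\label{conj}
Inequality \eqref{main} holds with $\gamma=1/\ln2$, and with no smaller
constant. Moreover, for nonempty $X\subseteq V$,
\begin{equation}\label{trees}
  \sum_{H\in\BT(X)}\Bigl(\frac{\ln2}{\Lambda}\Bigr)^{|E(H)|}w(H)\le1,
  \qquad
  \sum_{H\in\mathcal T(X)}\frac{w(H)}{\Lambda^{|E(H)|}}\le1 .
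\end{equation}
For $X,Y\subseteq V$ with $Y\ne\varnothing$, the corresponding sums over
$\BF(X,Y)$ and $\mathcal F(X,Y)$ are at most $|Y|^{|X|}$.
\end{corollary}

These four bounds are, in order, Conjectures 8.10, 6.7, 8.8 and 6.6 of
\cite{JS}.

\begin{proof}
Take $t=(\ln2)/\Lambda$ in Theorem~\ref{opt}. This gives \eqref{conn} with
$1/\ln2$ in place of $e$. The first bound in \eqref{trees} follows, and so does
\eqref{main}, exactly as in Section~\ref{short}.

For optimality we use \cite[Example 8.1]{JS}. Let $G$ consist of $a$, with
$w_a=1$, and $s$ further edges parallel to $a$, each of weight $1/s$. Then
$\Lambda(G-a)=1$, and the left side of \eqref{main} is
$(1+1/(\gamma s))^s-1$. As $s\to\infty$ this tends to $e^{1/\gamma}-1$, which
exceeds $1$ if $0<\gamma<1/\ln2$.

For the second bound in \eqref{trees}, keep only the trees in
Theorem~\ref{opt}. They have $|V(H)|-1=|E(H)|$, and
$t/(e^{t\Lambda}-1)\to1/\Lambda$ as $t\to0$.

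Finally, a member of $\BF(X,Y)$ or $\mathcal F(X,Y)$ defines a map
$\varphi\colon X\to Y$, sending each vertex of $X$ to the vertex of $Y$ in its
component. The component containing $y$ belongs to
$\BT(\{y\}\cup\varphi^{-1}(y))$ or $\mathcal T(\{y\}\cup\varphi^{-1}(y))$,
respectively. Multiplying the bounds \eqref{trees} over $y\in Y$ shows that
each of the $|Y|^{|X|}$ maps contributes at most $1$.
\end{proof}

\begin{remark}
Conjecture 8.9 of \cite{JS} proposes the bound $2^{|Y|}-1$ for the first sum in
\eqref{trees} taken over $\BF^*(X,Y)$. This is false as stated. Replace each
edge of a three-edge path by $s$ parallel edges of weight $1/s$, so that
$\Lambda=1$. Let $Y$ be the two ends and $X$ the two inner vertices. A spanning
subgraph belongs to $\BF^*(X,Y)$ exactly when it meets at least two of the
three parallel classes. With $r=(1+(\ln2)/s)^s-1$, the sum is $r^3+3r^2$, which
tends to $4>2^2-1$ as $s\to\infty$.
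\end{remark}

\end{document}
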